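\documentclass[reprint,onecolumn,notitlepage,aps,a4paper,nofootinbib]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\as}{as}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Axisymmetry of magneto-hydrostatic equilibria with generic profiles}
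\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grad doubted that toroidal magneto-hydrostatic equilibria exist in any generality without a symmetry. Non-symmetric equilibria have now been found, but they come with special profiles of pressure and rotational transform. It is shown that Grad's expectation is correct for generically prescribed profiles. For a Baire-generic smooth pressure and a Baire-generic continuous rotational transform, every equilibrium which has nested flux surfaces, and is real-analytic along them, is axisymmetric. Nothing is assumed about the domain, the magnetic axis or closeness to symmetry. Conversely, all profiles with non-vanishing transform are realised in axisymmetry. For smooth equilibria, it follows that the prescribed-profile problem can have estimates which are locally uniform in the supremum norm of the transform only when the boundary is a surface of revolution.
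\end{abstract}

\maketitle

\section{Introduction}

A magnetic field $B$ in magneto-hydrostatic (MHS) equilibrium with a pressure $p$ satisfies
\begin{equation}\label{eq:mhs}
\Div B=0,\qquad \Div(B\otimes B)=\nabla\big(p+\tfrac12|B|^2\big).
\end{equation}
For differentiable $B$ the second equation reads $(\nabla\times B)\times B=\nabla p$. Magnetic confinement asks that the field-lines lie on nested tori, labelled by the toroidal flux $\psi$. Following Kruskal and Kulsrud \cite{KK}, one prescribes two \emph{profiles}, the pressure $p(\psi)$ and the rotational transform $\iota(\psi)$, and solves for the tori. Stellarator equilibria are routinely computed in this way \cite{VMEC}. Because of the solvability conditions on tori with rational $\iota$, Grad found it ``very unlikely that there exist a general class of toroidal equilibria with smooth $p$'' in the absence of symmetry \cite{Grad67}; see also \cite{Grad85}.

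Perrella, Duignan and Pfefferl\'e \cite{PDP} proved that nested invariant tori already give a non-vanishing divergence-free field a conformal symmetry and flux-coordinates. They observed that these structures therefore cannot decide Grad's conjecture. One is left with the question of what forces the symmetry to be Euclidean.

Force balance alone does not. G\'omez-Serrano, Liehr and Taylor \cite{GLT} disproved the formulation of the conjecture in \cite{CDG}. Landreman \cite{Landreman} gave explicit counterexamples, some with magnetic shear, and counterexamples of every knot type followed \cite{EPP}. In these constructions the transform is constant or is an output of the solution. In the other direction, axisymmetry is known to follow if a further equation is imposed, such as localisability \cite{PS} or quasi-symmetry \cite{Zhang,Li,Rudolph}.

Our main result is a \emph{generic form of Grad's conjecture}: for most profiles, \eqref{eq:mhs} forces axisymmetry with no further equation. It concerns the following solutions. Write $x=(x^1,x^2)$ for the poloidal and toroidal angles on $\T^2=(\R/\mathbb{Z})^2$.

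\begin{definition}\label{def:eq}
A \emph{nested equilibrium with profiles $(p,\iota)$} on an interval $I\subset[0,1]$ is a $C^1$ embedding $X:I\times\T^2\to\R^3$, together with a continuous non-vanishing field $B$ tangent to the tori $X(\psi,\T^2)$, such that
\begin{enumerate}
\item Equation \eqref{eq:mhs} holds in the sense of distributions with $p=p(\psi)$,
\item the toroidal and poloidal fluxes between nearby tori are $d\psi$ and $\iota(\psi)\,d\psi$,
\item locally in $\psi$, the maps $X$, $\partial_\psi X$ and $B\circ X$ extend to a strip $|\operatorname{Im}x|<\delta$, holomorphically in $x$ and continuously in $(\psi,x)$.
\end{enumerate}
It is \emph{axisymmetric} if the rotations about some fixed line preserve $B$ and each torus.
\end{definition}

A solid torus with its magnetic axis removed is covered by this definition, and so is any shell of flux surfaces. The third condition asks for regularity only along the tori. Regularity of this one-sided kind is familiar from planar steady flows with rough vorticity \cite{KN}.

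\begin{theorem}\label{thm:main}
There is a residual set $\cP\subset C^\infty([0,1])$, and for each $p\in\cP$ a residual set $\mathcal{I}_p\subset C^0([0,1])$, with the following property. If $p\in\cP$ and $\iota\in\mathcal{I}_p$, then every nested equilibrium with profiles $(p,\iota)$, on any interval, is axisymmetric.
\end{theorem}

The residual sets do not depend on the domain. Thus a generic pair of profiles rules out all non-axisymmetric boundaries at once. Since $p'<0$ is an open condition, confining pressures are included. The theorem is not vacuous, because axisymmetry does allow general profiles.

\begin{proposition}\label{prop:exist}
For every $p\in C^\infty([0,1])$ and every non-vanishing $\iota\in C^0([0,1])$, there is an axisymmetric nested equilibrium on $[0,1]$ with profiles $(p,\iota)$.
\end{proposition}

\begin{example}\label{ex:L}
Away from their axes, the sheared solutions in \cite{Landreman} satisfy Defn.~\ref{def:eq} with analytic profiles, and their flux surfaces enclose a non-circular ellipse. So Thm.~\ref{thm:main} cannot be extended to all profiles.
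\end{example}

A generic continuous $\iota$ is nowhere differentiable, and the current in Thm.~\ref{thm:main} is then only a distribution. We do not prove the theorem for generic $\iota\in C^\infty$. The proof does, however, restrict smooth equilibria. In Sec.~\ref{sec:states} we call an equilibrium \emph{$M$-bounded} if it is non-degenerate and analytic along the tori, with constants controlled by $M$. This places no bound on $\iota'$ or on the current.

\begin{theorem}\label{thm:ill}
Let $p\in\cP$, and let $\Sigma\subset\R^3$ be a torus which is not a surface of revolution. For every $M$ and every $\psi_1\in[0,1)$, the set of $\iota$ admitting an $M$-bounded nested equilibrium on $[\psi_1,1]$, with profiles $(p,\iota)$ and with $X(1,\T^2)=\Sigma$, is nowhere dense in $C^0([0,1])$.
\end{theorem}

In particular, every transform is a uniform limit of polynomial transforms for which solutions with boundary $\Sigma$ either do not exist or lose all such bounds. By contrast, the equilibria of Prop.~\ref{prop:exist} are $M$-bounded throughout a $C^0$-neighbourhood of $\iota$. We also show that equilibria such as those of Example~\ref{ex:L} do not persist under uniformly small changes of $\iota$ and smoothly small changes of $p$, even if the boundary may move (Cor.~\ref{cor:persist}).

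The closest earlier work concerns a single interface in a stepped-pressure equilibrium. Its field-lines are geodesics of a conformally changed metric, and the invariant tori of that geodesic flow limit the jumps which the interface can carry \cite{Berk,KS,McGann,Qu,MacKay}. We start from the same description. The new step is to follow these invariant tori from one flux surface to the next, treating $\iota$ as a control, in the spirit of \cite{Sussmann}. This produces a linear space of conformal factors, all with many foliations by closed geodesics. The minima of these factors constrain the space, and a transcendence theorem of Ax \cite{Ax} turns the constraint into a rotation. Our analytic continuation of periodic tori is a version of an idea of Arnaud, Massetti and Sorrentino \cite{AMS}.

Sec.~\ref{sec:states} rewrites \eqref{eq:mhs} as an evolution in $\psi$ and defines unobstructed flux surfaces. Sec.~\ref{sec:rigid} shows that such surfaces are rotationally symmetric. Sec.~\ref{sec:osc} shows that oscillating transforms produce them, and proves Thms.~\ref{thm:main} and \ref{thm:ill}. Prop.~\ref{prop:exist} is proved in Sec.~\ref{sec:exist}, and Sec.~\ref{sec:discuss} discusses the hypotheses. Standard facts on closed geodesics are collected in App.~\ref{app}.

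\section{Flux surfaces and their obstructions}\label{sec:states}

For a smooth immersion $X:\T^2\to\R^3$, let $g$, $dA$ and $n$ be the metric, area element and unit normal. Let $\II(v,v)=n\cdot\nabla_vv$, and let $H$ and $K$ be the mean and the product of the principal curvatures. A normal displacement $wn$ changes $g$ by $-2w\,\II$ to first order. We write $R_\theta$ for rotation of the tangent planes through $\theta$, in the sense which turns $\partial_2$ towards $\partial_1$, and put $v^\perp=R_{\pi/2}v$.

\subsection{States and data}

\begin{definition}
A \emph{state} is a smooth triple $\st=(X,B,\rho)$ on $\T^2$, made of an immersion, a non-vanishing vector field and a positive function, such that
\[
dB^\flat=0,\qquad \Div_g(\rho B)=0,\qquad \int\rho\,dx^2(B)\,dA=1.
\]
Its \emph{transform} is $\iota=\int\rho\,dx^1(B)\,dA$. A \emph{datum} is a smooth pair $D=(X,f)$, with $X$ an immersion and $f>0$. The state $\st$ lies \emph{over} the datum $(X,|B|^2)$.
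\end{definition}

States and data carry the $C^\infty$ topology. The data form an open set $\cD$ in a Fr\'echet space. Put
\[
F(\st)=\big(\rho n,\;2\rho\,\II(B,B)\big),\qquad C=(0,1),
\]
and regard $C$ as a constant vector field on $\cD$.

Consider a nested equilibrium with $p$ smooth. After a reflection of $\R^3$ if necessary, and a reparametrisation by the orthogonal trajectories of the tori, we have $\partial_\psi X=\rho n$ with $\rho>0$. The reparametrisation is the flow of a vector field which is analytic in $x$, so the third condition of Defn.~\ref{def:eq} survives. We always use this parametrisation.

The volume element is $\rho\,d\psi\,dA$, so $\Div B=0$ becomes $\Div_g(\rho B)=0$. Next, $\Div(B\otimes B)=\nabla_BB$ is continuous, so $p+\frac12|B|^2$ is $C^1$. The tangential part of \eqref{eq:mhs} says that $dB^\flat=0$ on each torus. Hence each torus carries a state $\st(\psi)$ with transform $\iota(\psi)$. Using the normal part as well, its datum obeys
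\begin{equation}\label{eq:evol}
D'(\psi)=F(\st(\psi))-2p'(\psi)\,C .
\end{equation}

Let $\cK_M$ be the set of states for which $X,B,\rho$ are holomorphic and bounded by $M$ on $|\operatorname{Im}x|<1/M$, and $\det g,|B|,\rho\ge1/M$ on $\T^2$. It is compact by Montel's theorem. An equilibrium is \emph{$M$-bounded} if all its states lie in $\cK_M$.

The \emph{asymmetry} of a datum is the continuous function
\[
\as(D)=\min_\xi\,\max_{\T^2}\big(|\xi(X)\cdot n|+|\xi(X)\cdot\nabla f|\big),
\]
where $\xi$ ranges over a unit sphere in the space of Killing fields of $\R^3$. We call $D$ \emph{symmetric} if $\as(D)=0$. The minimising $\xi$ then has bounded orbits, so it generates the rotations about a line.

\begin{lemma}\label{lem:states}
Let $\st$ be a state with transform $\iota$.
\begin{enumerate}
\item If $\iota\in\Q$, every field-line is closed, and its homology class is the primitive positive multiple $h_\iota$ of $(\iota,1)$. If $\iota\notin\Q$, no field-line is closed, and every $u\in L^2$ with $\Div_g(uB)=0$ is a constant multiple of $\rho$.
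\item If $\tilde\st$ is a state over the same datum, then $\|B-\tilde B\|_{L^2}\le c\,|\iota-\tilde\iota|$, where $c$ depends only on the datum and on $\min\rho$.
\end{enumerate}
In particular, the datum and $\iota$ determine $B$. When $\iota\notin\Q$, they determine the whole state.
\end{lemma}

\begin{proof}
The 1-forms $B^\flat$ and $(\rho B^\perp)^\flat$ are closed and pointwise independent. Their primitives are linear coordinates on $\T^2$ in which $B/|B|^2$ is constant. These are the Boozer coordinates obtained in \cite{PDP} from the adapted 1-form $B^\flat$. A closed 1-form $\omega$ with periods $(c_1,c_2)$ satisfies $\int\rho\,\omega(B)\,dA=c_1\iota+c_2$. So the linear flow has direction $(\iota,1)$ in homology. Since $u/\rho$ is a first integral, the first claim follows.

Because $|B|=|\tilde B|$, both $B\cdot(B-\tilde B)$ and $\tilde B\cdot(\tilde B-B)$ equal $\frac12|B-\tilde B|^2$. Taking $\omega=B^\flat-\tilde B^\flat$ above gives
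\[
\tfrac12\int(\rho+\tilde\rho)\,|B-\tilde B|^2\,dA=c_1(\iota-\tilde\iota).
\]
Finally, $|c_1|=|\int\omega(\partial_1)\,dx|$ is bounded by a multiple of $\|B-\tilde B\|_{L^2}$.
\end{proof}

\subsection{Periodic and unobstructed data}

For $r\in\Q$, let $\ell_r(D)(x)$ be the distance from $x$ to $x+h_r$ in the metric $fg$, lifted to $\R^2$. We call $D$ \emph{$r$-periodic} if $\ell_r(D)$ is constant in $x$. When the shortest path is unique, $e_r(D)(x)$ denotes its initial direction, normalised to unit length in $g$.

A map from an open subset of $\cD$ to $\R$, or to a space of smooth functions on $\T^2$, will be called \emph{regular} if it has two properties. First, its iterated directional derivatives exist and are jointly continuous. Second, it sends families $D_t$ which are real-analytic in $(t,x)$, with $t\in\R^m$, to real-analytic families. If $A$ is a regular function and $V$ a regular vector field, then $VA(D)=\partial_\tau A(D+\tau V(D))|_{\tau=0}$ is regular. The next lemma is proved in App.~\ref{app}.

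\begin{lemma}\label{lem:periodic}
A datum is $r$-periodic if and only if some state over it has transform $r$. In that case $B=\sqrt f\,e_r$, and its field-lines are closed geodesics of $fg$ which form the fibres of a submersion $\T^2\to\R/\mathbb{Z}$. The $r$-periodic data form a closed set, and $\ell_r$ and $e_r$ are regular on a neighbourhood of it.
\end{lemma}

Let $U$ be an open interval with rational endpoints. Let $\cD_U$ be the closed set of data which are $r$-periodic for all $r\in U\cap\Q$. From now on $q,r,s$ denote elements of $U\cap\Q$.

For $D\in\cD_U$ and $r\ne s$, the fields $e_r$ and $e_s$ are nowhere parallel, since tangent geodesics coincide. Let $\vartheta_{rs}\in(-\pi,\pi)$ be the angle from $e_r$ to $e_s$. Its sign is that of the intersection number of $h_r$ and $h_s$, so it is positive for $r<s$. It follows that $\vartheta_{qr}+\vartheta_{rs}=\vartheta_{qs}$. Near $\cD_U$ we define the regular maps
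\begin{equation}\label{eq:V}
W_{rs}=\int_0^{\vartheta_{rs}}\II(R_\theta e_r,R_\theta e_r)\,d\theta,\qquad
V_{rs}=\big(\vartheta_{rs}\,n,\;2fW_{rs}\big),\qquad
L_{r,x}=\ell_r(x)-\ell_r(0).
\end{equation}
The vector field $V_{rs}$ describes a thin layer across which the transform turns from $r$ to $s$. Multiplying $f$ by a positive constant does not change $e_r$, $\vartheta_{rs}$ or $W_{rs}$.

\begin{definition}
An \emph{obstruction over $U$} is a function obtained from some $L_{r,x}$, with $x$ rational, by finitely many differentiations along $C$ and the fields $V_{rs}$. A datum $D\in\cD_U$ is \emph{unobstructed over $U$} if every obstruction over $U$ vanishes at $D$.
\end{definition}

There are countably many obstructions, and the unobstructed data form a closed set. The equation $CL_{r,x}=0$ is the classical condition that $\oint dl/|B|$ be the same on all field-lines of a rational surface \cite{Newcomb}.

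\section{Rotational symmetry given an unobstructed datum}\label{sec:rigid}

This section establishes the geometric half of the argument.

\begin{theorem}\label{thm:rigid}
A real-analytic datum which is unobstructed over some interval $U$ is symmetric.
\end{theorem}

Fix such a datum $D=(X,f)$. Sec.~\ref{sec:linear} builds a linear space of conformal factors, and Sec.~\ref{sec:minima} shows that this space is small. Sec.~\ref{sec:ax} finds the resulting relation between geodesic foliations, and Sec.~\ref{sec:finish} concludes. A superscript $\varphi$ means that a quantity is evaluated at the datum $(X,\varphi)$. Thus $e_r^1$ refers to geodesics of $g$ itself.

\subsection{A linear space of conformal factors}\label{sec:linear}

\begin{lemma}\label{lem:continue}
Let $\varphi_t>0$ be real-analytic in $(t,x)$, with $t$ in a connected open subset of $\R^m$. Suppose that at some parameter $(X,\varphi_t)$ is $r$-periodic and $L_{r,x}(X,\varphi_t)$ vanishes to infinite order in $t$ for all rational $x$. Then $(X,\varphi_t)$ is $r$-periodic for all $t$.
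\end{lemma}

\begin{proof}
By Lem.~\ref{lem:periodic}, the parameters with the assumed property form a closed set. Near each of them $\ell_r(X,\varphi_t)(x)$ is analytic in $(t,x)$, so the set is also open.
\end{proof}

Since $C^kL_{r,x}(D)=0$ for all $k$, the lemma gives $(X,f+c)\in\cD_U$ for $c\ge0$. By scaling and closedness, $(X,(1-t)f+t)\in\cD_U$ for $0\le t\le1$. We may therefore define
\[
w_{rs}=W_{rs}(X,1),\qquad \cA=\operatorname{span}\{1,\,f,\,w_{rs}\}.
\]
The elements of $\cA$ are real-analytic. Let $\bar\cA$ be the closure of $\cA$ in $C^\infty(\T^2)$.

\begin{lemma}\label{lem:linear}
Let $\varphi\in\bar\cA$ be positive. Then $(X,\varphi)\in\cD_U$. Moreover, for all $q,r,s$, the integral
\begin{equation}\label{eq:xray}
\oint_\gamma\vartheta^\varphi_{rs}\;\II(e^1_q,e^1_q)\,dl
\end{equation}
takes the same value on all integral curves $\gamma$ of $e_q^1$.
\end{lemma}

\begin{proof}
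For a datum $E=(Y,k)$ near $D$ and $0\le t\le1$, put $k_t=(1-t)k+t$. Suppressing indices, define
\[
L^t(E)=L(Y,k_t),\qquad V^t(E)=\big((1-t)\,\vartheta(Y,k_t)\,n,\;2k_t\,W(Y,k_t)\big).
\]
For any choice of indices in each factor, the function
\[
\Omega(t_0,\dots,t_m)=\big(V^{t_m}\cdots V^{t_1}L^{t_0}\big)(D)
\]
is analytic on $[0,1]^{m+1}$, by regularity. If $t<1$ and $c=t/(1-t)$, then
\[
L^t(E)=\sqrt{1-t}\,L(E+cC),\qquad V^t(E)=(1-t)\,V(E+cC).
\]
Differentiation in $c$ replaces $L$ by $CL$ and $V$ by $[C,V]$. So each Taylor coefficient of $\Omega$ at the origin is a linear combination of obstructions evaluated at $D$. Hence $\Omega\equiv0$.

The field $V^1_{rs}(Y,k)=(0,2W_{rs}(Y,1))$ does not move $Y$ and does not depend on $k$. On data with $Y=X$, it is differentiation in $k$ along the fixed function $2w_{rs}$. Choose finitely many of the $w_{rs}$ and call them $w_1,\dots,w_m$. From $\Omega\equiv0$, the analytic functions
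\[
L^t\Big(X,f+\sum\tau_jw_j\Big),\qquad \big(V^tL^1\big)\Big(X,f+\sum\tau_jw_j\Big)
\]
vanish to infinite order at $\tau=0$ for every $t$. They therefore vanish for $(t,\tau)$ near $(\frac12,0)$.

Now $L^1_{q,x}(Y,k)=L_{q,x}(Y,1)$ depends only on $Y$. By the first variation of length, its derivative under a displacement $wn$ is the difference between the values of $-\oint w\,\II(e_q^1,e_q^1)\,dl$ on the curves through $x$ and through $0$. So both claims hold for $\varphi=(1-t)(f+\sum\tau_jw_j)+t$.

The positive multiples of these functions fill an open subset of $\operatorname{span}\{1,f,w_1,\dots,w_m\}$. The positive functions in this span form an open convex cone. Lem.~\ref{lem:continue} extends the first claim to the whole cone, and analyticity then extends the second. Both claims pass to $\bar\cA$ by Lem.~\ref{lem:periodic}.
\end{proof}

\subsection{Minima of the conformal factors}\label{sec:minima}

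When a conformal factor is about to vanish, its closed geodesics spend almost all their time near the minimum. This localises \eqref{eq:xray}. Let $\pi_q:\T^2\to\R/\mathbb{Z}$ be a submersion whose fibres are the integral curves of $e^1_q$.

\begin{lemma}\label{lem:measure}
Let $\varphi\in\bar\cA$, and let $Z$ be the set where $\varphi$ attains its minimum. There is a probability measure $\mu$ on $Z$ such that, for every $q$, the push-forward of $|d\pi_q|\,\II(e^1_q,e^1_q)\,\mu$ by $\pi_q$ is a multiple of Lebesgue measure.
\end{lemma}

\begin{proof}
Assume $\min\varphi=0$ and put $\varphi_\epsilon=\varphi+\epsilon$. For $r<s$, let $\vartheta=\vartheta_{rs}^{\varphi_\epsilon}$, and let $\mu_{\epsilon,s}$ be the probability measure proportional to $\vartheta\,dA$. It has the stated push-forward property, by \eqref{eq:xray} and the coarea formula. This property passes to weak limits. So it suffices to make $\int\varphi_\epsilon\,d\mu_{\epsilon,s}$ arbitrarily small.

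Fix $r$ and $\epsilon$. Write $v_s=\sqrt{\varphi_\epsilon}\,e_s^{\varphi_\epsilon}$, and let $\ell$ be the constant $\ell_r^{\varphi_\epsilon}$. By the first variation of length, all orbits of $v_r$ have the same period
\[
T=\oint\varphi_\epsilon^{-1/2}\,dl=2\,d\ell/d\epsilon .
\]
The time integral of $\varphi_\epsilon$ over each orbit is $\ell$. Hence $\varphi_\epsilon-\ell/T=d\zeta(v_r)$ for a smooth function $\zeta$. The form $v_s^\flat-v_r^\flat$ is closed, so its product with $d\zeta$ integrates to zero. Since $v_s-v_r=\vartheta\,v_r^\perp+O(\vartheta^2)$, we get
\begin{equation}\label{eq:average}
\int(\varphi_\epsilon-\ell/T)\,\vartheta\,dA=O\Big(\int\vartheta^2\,dA\Big),
\end{equation}
with a constant independent of $s$.

We claim that $\vartheta\to0$ uniformly as $s\downarrow r$. It does so in $L^2$ by Lem.~\ref{lem:states}. In the metric $\varphi_\epsilon g$, the covariant derivative of a unit geodesic field is determined by its divergence $u$. Along the geodesics, $u'+u^2+K_\epsilon=0$, where $K_\epsilon$ is the curvature of this metric. Looking at the extrema of $u$ on a closed geodesic gives $u^2\le\max|K_\epsilon|$. So the fields $v_s$ are uniformly Lipschitz, and the claim follows. By \eqref{eq:average}, $\int\varphi_\epsilon\,d\mu_{\epsilon,s}\to\ell/T$ as $s\downarrow r$.

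As $\epsilon\to0$, the length $\ell$ stays bounded. Compute $T$ on the orbit through a point of $Z$. Its $g$-length is bounded below, and $\varphi\le c\,l^2$ at arclength $l$ from that point. So $T\ge\int_0^{l_0}(c\,l^2+\epsilon)^{-1/2}dl\to\infty$.
\end{proof}

Call a subset of $\T^2$ a \emph{fibre} if it is a maximal set on which every element of $\cA$ is constant.

\begin{lemma}\label{lem:ridge}
If the minimum set $Z$ of some $\varphi\in\bar\cA$ is a finite fibre, then $\II=0$ on $Z$.
\end{lemma}

\begin{proof}
Suppose that $\II\ne0$ at some $x_0\in Z$. At any point, disjoint intervals $[r,s]$ give disjoint arcs of tangent lines, running from $e_r^1$ to $e_s^1$. A non-zero quadratic form has at most two null lines. As $Z$ is finite, we can choose $r<s$ so that, at each point of $Z$, the form $\II$ either vanishes or has no null line in this arc. Then $\II(e_r^1,e_r^1)$ has the sign of $w_{rs}$ on $Z$. But $w_{rs}$ is constant on $Z$, and it is non-zero at $x_0$. For $q=r$, the push-forward in Lem.~\ref{lem:measure} is therefore a non-zero measure with finite support, which is impossible.
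\end{proof}

\begin{lemma}\label{lem:dichotomy}
Either $\dim\cA<\infty$, or $da\wedge db\equiv0$ for all $a,b\in\cA$.
\end{lemma}

\begin{proof}
We first show that the minimum set is a fibre for a dense set of $\varphi\in\bar\cA$. Fix $a\in\cA$. The function $t\mapsto\min(\varphi+ta)$ is concave. Wherever it is differentiable, $a$ is constant on the minimum set of $\varphi+ta$. So the set of $\varphi$ for which $a$ oscillates by less than $1/k$ on the minimum set is dense, and it is also open. Since $\cA$ has countable dimension, Baire's theorem gives the claim.

Now suppose that $da\wedge db\not\equiv0$. The analytic set $\Gamma=\{da\wedge db=0\}$ has dimension at most one. It is thus covered by finitely many analytic maps $\gamma_i:[0,1]\to\T^2$ \cite{BM}. Let $Z$ be an infinite fibre. It lies in a level set of $(a,b)$. The points of that level set outside $\Gamma$ are isolated in it, and a compact analytic set has finitely many isolated points. So some $\gamma_i^{-1}(Z)$ is infinite. Every element of $\cA$ is then constant along $\gamma_i$, and $\gamma_i(0)\in Z$.

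On the set $\{\II=0\}$ all $w_{rs}$ vanish, so there each element of $\bar\cA$ is an affine function of $f$. Let $Z_0$ consist of the points $\gamma_i(0)$ and, if $\{\II=0\}$ is not empty, one maximum and one minimum point of $f$ on it. By Lem.~\ref{lem:ridge}, a dense set of $\varphi\in\bar\cA$ attain their minimum on the finite set $Z_0$. By continuity all $\varphi\in\bar\cA$ do. Applying this to $\pm\varphi$ shows that restriction to $Z_0$ is injective.
\end{proof}

\subsection{A transcendence argument}\label{sec:ax}

From here on, geodesics are those of $g$. A closed surface in $\R^3$ has points with $K>0$. We work in a disc $O$ of such points, which we shrink as needed. By Lem.~\ref{lem:dichotomy}, one of the following holds.
\begin{enumerate}
\item[(a)] $\cA$ is finite-dimensional.
\item[(b)] $O$ is a rectangle in analytic coordinates $(u,y)$, on which each element of $\cA$ is a function of $y$ alone.
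\end{enumerate}

Fix $r_0$, put $e(\theta)=R_\theta e^1_{r_0}$, and use $(x,\theta)$ as coordinates on the unit tangent bundle. Let $\cX$ generate the geodesic flow. Its coefficients are trigonometric polynomials in $\theta$. Over $O$, define
\[
W(x,\theta)=\int_0^\theta\II(e(t),e(t))\,dt=H(x)\big(\theta+P(x,\theta)\big),
\]
where $P$ is also a trigonometric polynomial in $\theta$. Since $\II$ is definite, $W(x,\cdot)$ is an analytic diffeomorphism of $\R$. Each function $w$ on $O$ thus determines a direction field through $W(x,\theta)=w(x)$. This field is geodesic if and only if
\begin{equation}\label{eq:geo}
dw(e(\theta))=\cX W(x,\theta)\qquad\text{wherever}\qquad W(x,\theta)=w(x).
\end{equation}
Each $w_{r_0r}$ solves \eqref{eq:geo}, with direction field $e_r^1$. At each point of $O$ these solutions are bounded and strictly monotone in $r$.

\begin{lemma}\label{lem:arc}
Equation \eqref{eq:geo} has a family of solutions $w_t$ which is analytic in $(t,x)$ for small $t$ and is not constant in $t$. In case (a), $w_t\in\cA$. In case (b), $w_t$ is a function of $y$ and $\partial_tw_t\ne0$.
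\end{lemma}

\begin{proof}
In case (a), integrate the squared residual of \eqref{eq:geo} over a closed disc in $O$. This gives an analytic function on $\cA$. Its zero set contains the $w_{r_0r}$, so it has a non-isolated point. The curve selection lemma \cite{BM} gives the family.

In case (b), fix $x_0=(u_0,y_0)$. Choose an interval $[r,s]$ whose arc of tangent lines at $x_0$ avoids $\ker dy$. Let $\theta_*$ be an accumulation point of the angles of $e^1_q(x_0)$ for $q\in[r,s]$. Along $u=u_0$, Equation \eqref{eq:geo} becomes the analytic ordinary differential equation $w'=\cX W/dy(e(\theta))$. Let $w_t(y)$ be its solution with $w_t(y_0)=W(x_0,\theta_*)+t$. For infinitely many $t$ tending to $0$, this solution is one of the $w_{r_0q}$. So the residual of \eqref{eq:geo}, which is analytic in $(t,x)$, vanishes identically near $(0,x_0)$.
\end{proof}

Let $\theta_t$ be the direction field of $w_t$, and put $\omega_t=w_t/H$ and $Q=\cX(\theta+P)$. Then
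\begin{equation}\label{eq:two}
\theta_t+P(x,\theta_t)=\omega_t,\qquad Q(x,\theta_t)-d\omega_t(e(\theta_t))=0.
\end{equation}
The second equation is polynomial in $e^{\pm i\theta_t}$. We need to know that it is not trivial.

\begin{lemma}\label{lem:nontrivial}
The trigonometric polynomial $\theta\mapsto Q(x,\theta)-d\omega_0(e(\theta))$ is non-zero for some $x\in O$.
\end{lemma}

\begin{proof}
Otherwise $\Phi=\theta+P-\omega_0$ satisfies $\cX\Phi=0$ over $O$. The structure equation $[\cX,[\partial_\theta,\cX]]=K\partial_\theta$ then shows that
\[
j=\partial_\theta\Phi=\II(e(\theta),e(\theta))/H
\]
satisfies $\cX^2j+Kj=0$. By analyticity, this holds over all points of $\T^2$ where $H\ne0$.

The quadratic form $\II/H$ extends analytically to $\T^2$. Indeed, fix any point. All but finitely many geodesics through it leave $\{H=0\}$ at once. On such a geodesic, and on nearby ones, $j$ is a meromorphic solution of the Jacobi equation. Solving that equation backwards from a time when $H\ne0$ extends $j$ analytically near the initial unit vector. Three directions determine a quadratic form, so $\II/H$ extends.

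Write its eigenvalues as $1\pm\nu$ with $\nu\ge0$, so that $K=H^2(1-\nu^2)$. By Gauss--Bonnet, $K<0$ somewhere, so $\max\nu>1$. Take a unit vector at which $j$ attains its maximum $1+\max\nu$. On the geodesic through it we have $j>0$ and $\nu>1$ for short times. Hence $K\le0$ and $j''=-Kj\ge0$ there. A convex function with an interior maximum is constant. So $K=0$ on this segment, which gives $H=0$ and then $\II=0$. The segment is therefore straight in $\R^3$. By analyticity the whole geodesic is a straight line, contradicting compactness.
\end{proof}

We shrink $O$ so that Lem.~\ref{lem:nontrivial} holds at each of its points. We use the following theorem of Ax \cite{Ax}: if $z_1,\dots,z_m\in t\,\mathbb{C}[[t]]$ are linearly independent over $\Q$, then the field $\mathbb{C}(z_1,\dots,z_m,e^{z_1},\dots,e^{z_m})$ has transcendence degree at least $m+1$ over $\mathbb{C}$.

\begin{lemma}\label{lem:ax}
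The angle $\Theta_t=\theta_t-\theta_0$ is independent of $x$ in case (a), and is a function of $y$ in case (b).
\end{lemma}

\begin{proof}
We consider germs of functions of $t$ at $0$. In case (a), let $O'=O$, and let $\mathbb{F}$ be the field generated over $\mathbb{C}$ by the coordinates of $w_t\in\cA$. In case (b), let $O'$ be a segment $y=y_1$, and let $\mathbb{F}$ be generated by $w_t(y_1)$ and $\partial_yw_t(y_1)$. In both cases $\mathbb{F}$ is finitely generated. For every $x\in O'$, it contains $\omega_t(x)$ and the components of $d\omega_t(x)$.

By the second equation in \eqref{eq:two}, $e^{i\theta_t(x)}$ is algebraic over $\mathbb{F}$. By the first, so is $\theta_t(x)$. Ax's theorem now shows that the germs $i\Theta_t(x)$, for $x\in O'$, span a finite-dimensional vector space over $\Q$. So they form a countable set. Each Taylor coefficient of $\Theta_t(x)$ is then a continuous function on the connected set $O'$ with countably many values, and is constant.
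\end{proof}

\subsection{Proof of Thm.~\ref{thm:rigid}}\label{sec:finish}

\begin{proof}[Proof of Thm.~\ref{thm:rigid}]
Let $v=e(\theta_0)$. It is a unit geodesic field, so $\nabla_{v^\perp}v=\kappa v^\perp$ for a function $\kappa$ with $K=-d\kappa(v)-\kappa^2$. Since $K>0$, we may assume that $\kappa\ne0$ on $O$. The field $R_{\Theta_t}v$ is also geodesic, which means that
\begin{equation}\label{eq:Theta}
\cos\Theta_t\,d\Theta_t(v)+\sin\Theta_t\,d\Theta_t(v^\perp)=-\kappa\sin\Theta_t .
\end{equation}
In case (a) the left side vanishes, while $\sin\Theta_t\ne0$ for small $t\neq0$. So we are in case (b), with $\Theta_t=\Theta_t(y)$ and $\partial_t\Theta_t\ne0$.

For small $t\ne0$, Equation \eqref{eq:Theta} gives $\partial_y\Theta_t\ne0$ and
\[
\frac{dy(v)}{\kappa}\cot\Theta_t+\frac{dy(v^\perp)}{\kappa}=-\frac1{\partial_y\Theta_t}.
\]
Two values of $t$ show that $dy(v)/\kappa$ and $dy(v^\perp)/\kappa$ are functions of $y$. Hence so are $\kappa/|dy|$ and the angle between $v$ and $\nabla y$. Next,
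\[
\int_0^{\Theta_t(y)}\II(R_\theta v,R_\theta v)\,d\theta=w_t(y)-w_0(y)
\]
for all small $t$. So the components of $\II$ in the frame $(v,v^\perp)$ are functions of $y$.

Choose the coordinate $u$ so that $g=E^2du^2+N^2dy^2$, with $N=1/|dy|$. The frame $(\partial_u/E,\partial_y/N)$ differs from $(v,v^\perp)$ by an angle depending only on $y$. In this frame, therefore, the components of $\II$ are functions of $y$, and so is $K$. The components of the connection form, which are $-E_y/(EN)$ and $N_u/(EN)$, are $|dy|$ times functions of $y$. After reparametrising $u$, we get $E=E(y)$ and $N=a(y)u+b(y)$. The formula for the curvature becomes
\[
KEN^3=E'N_y-E''N .
\]
The right side is affine in $u$, and $K(y)\ne0$. So $a=0$.

Both fundamental forms are now independent of $u$. By Bonnet's uniqueness theorem, $\partial_u$ is the restriction of a Killing field $\xi$ of $\R^3$. Since $f\in\cA$, the analytic functions $\xi\cdot n$ and $\xi\cdot\nabla f$ vanish on $O$. They therefore vanish on $\T^2$.
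\end{proof}

\section{Oscillating transforms produce unobstructed data}\label{sec:osc}

We now prove Thms.~\ref{thm:main} and \ref{thm:ill}. If equilibria exist for a uniformly dense set of transforms, we pass to a limit in which the transform oscillates through an interval near every flux surface. Sec.~\ref{sec:limit} shows that this limit is unobstructed, and Sec.~\ref{sec:proofs} draws the conclusions.

\subsection{The limit of oscillating equilibria}\label{sec:limit}

Let $J\subset[0,1]$ be a compact interval. A measurable function $\iota_*:J\to U\setminus\Q$ is \emph{oscillating} if $\iota_*^{-1}(U')\cap J'$ has positive measure for all open intervals $U'\subset U$ and $J'\subset J$. Such functions exist. Enumerate the pairs $(J',U')$ with rational endpoints, and choose disjoint Cantor sets of positive measure, one in each $J'$. On each of them, give $\iota_*$ an irrational value in the corresponding $U'$.

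\begin{proposition}\label{prop:limit}
For each compact set $\cK$ of states there is a residual set $\cP(\cK)\subset C^\infty([0,1])$ with the following property. Let $p\in\cP(\cK)$, and let $\st_j:J\to\cK$ be continuous curves of states which solve \eqref{eq:evol}. Suppose that their transforms converge almost everywhere to an oscillating $\iota_*:J\to U\setminus\Q$. Then a subsequence of their data converges uniformly to a curve $D$, and every $D(\psi)$ is unobstructed over $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit.} The data lie in a compact set, and by \eqref{eq:evol} they are uniformly Lipschitz in each $C^k$. So a subsequence converges uniformly to a curve $D$. For almost every $\psi$, each limit point of $\st_j(\psi)$ is a state over $D(\psi)$ with irrational transform $\iota_*(\psi)$. By Lem.~\ref{lem:states} this state is unique, so $\st_j(\psi)$ converges to a state $\st_*(\psi)$. We pass to the limit in the integrated form of \eqref{eq:evol} and apply Lebesgue's differentiation theorem in each $C^k$. This gives
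\begin{equation}\label{eq:ae}
D'(\psi)=F(\st_*(\psi))-2p'(\psi)C\qquad\text{for almost every }\psi .
\end{equation}

Let $\psi\in J$ and $\iota\in U$ be arbitrary. As $\iota_*$ is oscillating, there are points $\psi_i\to\psi$ at which \eqref{eq:ae} holds and $\iota_*(\psi_i)\to\iota$. A subsequence of $\st_*(\psi_i)$ converges to a state $\st(\psi,\iota)\in\cK$ over $D(\psi)$ with transform $\iota$. In particular, $D(\psi)\in\cD_U$.

\emph{Step 2: $V_{rs}$ is an average of the velocities.} Fix $\psi$ and $r<s$, and write $\st(\psi,\iota)=(X,B_\iota,\rho_\iota)$. By compactness and Lem.~\ref{lem:states}, the map $\iota\mapsto B_\iota$ is continuous in $C^\infty$ and Lipschitz in $L^2$, and $\rho_\iota$ is continuous at irrational $\iota$. Let $\theta_\iota$ be the continuous angle from $B_r$ to $B_\iota$, with $\theta_r=0$. For $\iota\ne r$ these two geodesic fields of $fg$ are nowhere parallel, so $\theta_q=\vartheta_{rq}$ for rational $q$. Thus $\theta_\iota$ is increasing in $\iota$.

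The derivative $\dot\theta_\iota$ exists in $L^2$ for almost every $\iota$. Differentiating $dB_\iota^\flat=0$ shows that $(\dot\theta_\iota B_\iota^\perp)^\flat$ is closed, that is, $\Div_g(\dot\theta_\iota B_\iota)=0$. By Lem.~\ref{lem:states}, $\dot\theta_\iota=\lambda(\iota)\rho_\iota$ for a bounded measurable $\lambda\ge0$. Changing variables from $\theta$ to $\iota$ in \eqref{eq:V} gives
\[
V_{rs}(D(\psi))=\int_r^s\lambda(\iota)\,F(\st(\psi,\iota))\,d\iota .
\]
The integrand is bounded in each $C^k$, so the integral converges in $C^\infty$. In the same way, the regular function
\[
\Lambda_{rs}=\int_{\T^2}\int_0^{\vartheta_{rs}}\sqrt f\,dx^2(R_\theta e_r)\,d\theta\,dA
\]
satisfies $\Lambda_{rs}(D(\psi))=\int_r^s\lambda\,d\iota>0$, by the normalisation of the toroidal flux.

\emph{Step 3: a chain rule.} Let $A$ be a regular function such that $A\circ D$ is $C^1$ on a subinterval of $J$. Apply $dA$ to \eqref{eq:ae} at the points $\psi_i$ of Step 1, and take the limit. For every irrational $\iota\in U$ we get
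\[
(A\circ D)'(\psi)=dA\big[F(\st(\psi,\iota))\big]-2p'(\psi)\,CA .
\]
Multiplying by $\lambda(\iota)$ and integrating, we find on that subinterval
\begin{equation}\label{eq:chain}
(A\circ D)'=\Big(\frac{V_{rs}A}{\Lambda_{rs}}-2p'\,CA\Big)\circ D .
\end{equation}

\emph{Step 4: the generic pressure.} The functions $L_{r,x}$ vanish along $D$, by Step 1. Suppose that an obstruction $A$ vanishes along $D$. If $CA$ does too, then so does every $V_{rs}A$, by \eqref{eq:chain}. By induction, it is enough to choose $\cP(\cK)$ so that $CA$ must vanish.

Suppose it does not, and fix $r<s$. For some integer $N$ and some interval $J'\subset J$ with rational endpoints, $D(J')$ lies in the compact set
\[
\mathcal{E}=\{E\in\cD_U:\ E\text{ is the datum of a state in }\cK,\ \ |CA(E)|\ge1/N,\ \ \Lambda_{rs}(E)\ge1/N\}.
\]
Near $\mathcal{E}$, define the regular functions
\[
A_1=\frac{V_{rs}A}{2\Lambda_{rs}\,CA},\qquad A_{k+1}=\frac{V_{rs}A_k}{\Lambda_{rs}}-2A_1\,CA_k .
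\]
Equation \eqref{eq:chain} gives $p'=A_1\circ D$ on $J'$. Since $p$ is smooth, it then gives $p^{(k)}=A_k\circ D$ for all $k$, by induction. Therefore
\begin{equation}\label{eq:bounds}
\sup_{J'}|p^{(k)}|\le\max_{\mathcal{E}}|A_k|\qquad\text{for all }k\ge1 .
\end{equation}
The right sides depend only on $\cK$ and on $(U,A,r,s,N)$. The set of $p$ satisfying \eqref{eq:bounds} is closed in $C^\infty([0,1])$. It has empty interior, because a basic neighbourhood restricts only finitely many derivatives. There are countably many choices of $(U,A,r,s,N,J')$. We let $\cP(\cK)$ be the complement of the union of these sets.
\end{proof}

\subsection{Proofs of Thms.~\ref{thm:main} and \ref{thm:ill}}\label{sec:proofs}

Put $\cP=\bigcap_{M\in\mathbb{N}}\cP(\cK_M)$ and fix $p\in\cP$. For a compact interval $J$, let $\mathcal{N}(M,J)$ be the set of $\iota\in C^0([0,1])$ which admit an $M$-bounded nested equilibrium on $J$, with profiles $(p,\iota)$ and with $\as(D(\psi))\ge1/M$ throughout $J$.

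\begin{lemma}\label{lem:nowhere}
The set $\mathcal{N}(M,J)$ is nowhere dense.
\end{lemma}

\begin{proof}
Suppose that it is dense in the ball of radius $\epsilon$ about some $\iota_0$. Shrink $J$, and choose $U$, so that $|\iota-\iota_0(\psi)|<\epsilon/2$ for all $\iota\in U$ and $\psi\in J$. Let $\iota_*:J\to U\setminus\Q$ be oscillating. It is an almost everywhere limit of continuous functions $J\to U$, each of which extends to an element of the ball. So it is also an almost everywhere limit, on $J$, of elements of $\mathcal{N}(M,J)$.

Prop.~\ref{prop:limit} gives an unobstructed datum with asymmetry at least $1/M$. It is the datum of a state in $\cK_M$, so it is real-analytic. This contradicts Thm.~\ref{thm:rigid}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $\mathcal{I}_p$ consist of the $\iota$ which are constant on no interval and lie in no $\mathcal{N}(M,J)$, for $M\in\mathbb{N}$ and $J$ with rational endpoints. It is residual by Lem.~\ref{lem:nowhere}. Take a nested equilibrium with $\iota\in\mathcal{I}_p$. If one of its data had positive asymmetry, then $\iota$ would lie in some $\mathcal{N}(M,J)$. So every $D(\psi)$ is symmetric. It remains to show that the axis does not depend on $\psi$ and that $B$ is invariant.

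The Killing fields tangent to an embedded torus form a proper subalgebra of a copy of $\mathfrak{so}(3)$, so they have dimension at most one. The linear maps $\xi\mapsto\xi(X)\cdot n$ are thus $C^1$ in $\psi$ with one-dimensional kernels. Locally, we can choose a generator $\xi_\psi$ which is $C^1$ in $\psi$.

The flow of $\xi_\psi$ preserves $g$ and $f$. It therefore takes $\st(\psi)$ to states with the same datum and transform. By Lem.~\ref{lem:states}, it preserves $B$, and it preserves $\rho$ when $\iota(\psi)\notin\Q$. Such $\psi$ are dense, so $\xi_\psi\cdot\nabla\rho=0$ for all $\psi$.

Now differentiate $\xi_\psi(X)\cdot n=0$ in $\psi$. Since $n\cdot\nabla_n\xi_\psi=0$ and $\partial_\psi n=-\nabla\rho$, we obtain
\[
(\partial_\psi\xi_\psi)(X)\cdot n=\xi_\psi\cdot\nabla\rho=0 .
\]
So $\partial_\psi\xi_\psi$ is a multiple of $\xi_\psi$, and the axis is fixed.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:ill}]
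The states in $\cK_M$ with image $\Sigma$ form a compact set. On it the asymmetry is positive, so it is bounded below. By \eqref{eq:evol}, the data of $M$-bounded equilibria are uniformly Lipschitz in $\psi$. Hence there are $M'$ and $\delta>0$, independent of the equilibrium, such that the set in question lies in $\mathcal{N}(M',[1-\delta,1])$. Now apply Lem.~\ref{lem:nowhere}.
\end{proof}

Prop.~\ref{prop:limit} does not use analyticity. So a statement on persistence can be made in which only the unperturbed equilibrium is analytic.

\begin{corollary}\label{cor:persist}
Consider a nested equilibrium on $[0,1]$ with smooth profiles $(p_0,\iota_0)$, and let $0<\psi_0<1$. Suppose that to each smooth pair $(p,\iota)$ in a $C^\infty\times C^0$ neighbourhood of $(p_0,\iota_0)$ one can assign a $C^\infty$ solution of \eqref{eq:evol} with these profiles, in any domain, so that
\begin{enumerate}
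\item all the states lie in one compact set $\cK$,
\item the datum at $\psi_0$ tends to the original one as $p\to p_0$ in $C^\infty$ and $\iota\to\iota_0$ in $L^1$.
\end{enumerate}
Then the original flux surface at $\psi_0$ is a surface of revolution.
\end{corollary}

\begin{proof}
Fix a small interval $U\ni\iota_0(\psi_0)$. Take $p_k\to p_0$ in $\cP(\cK)$, and put $J_k=[\psi_0-1/k,\psi_0+1/k]$. For large $k$, apply Prop.~\ref{prop:limit} on $J_k$ to smooth transforms which equal $\iota_0$ for $|\psi-\psi_0|\ge2/k$. This gives data $D_k(\psi_0)$ which are unobstructed over $U$. By the second hypothesis they converge to the original datum. That datum is therefore unobstructed, and Thm.~\ref{thm:rigid} applies.
\end{proof}

\section{Axisymmetric equilibria with arbitrary profiles}\label{sec:exist}

On a surface of revolution the states are explicit, and \eqref{eq:evol} can be solved as an initial value problem.

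\begin{proof}[Proof of Prop.~\ref{prop:exist}]
Let $Y(x^1)$ be a closed meridian curve at distance $R(x^1)>0$ from the axis, and let $2\pi x^2$ be the angle of rotation. Let $\tau_1,\tau_2$ be the unit coordinate directions. Given $f(x^1)>0$ and $\iota\ne0$, put
\[
B=\operatorname{sign}(\iota)\,b\,\tau_1+\frac GR\,\tau_2,\qquad b=\sqrt{f-G^2/R^2},\qquad \rho=\frac{|\iota|}{2\pi Rb}.
\]
This is a state with transform $\iota$, provided that the constant $G$ satisfies
\[
\frac{|\iota|}{2\pi}\oint\frac{G\,dl}{R^2b}=1 .
\]
As $G$ runs from $0$ to $\min R\sqrt f$, the left side increases from $0$ to $\infty$ with positive derivative. So there is a unique solution $G$. It extends holomorphically to complex $(Y,\partial_1Y,f)$ which are uniformly near the given ones, locally uniformly in $\iota$.

Let $\Pi=p+f/2$, and seek flux surfaces with meridians $Y/\sqrt\epsilon$. Equation \eqref{eq:evol} becomes
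\[
\partial_\psi Y=\epsilon\,\rho n,\qquad \partial_\psi\Pi=\epsilon\,\rho\,\II(B,B),
\]
where the right sides are computed from $Y$, $f=2(\Pi-p(\psi))$ and $\iota(\psi)$. Adjoining the $x^1$-derivative of the first equation gives a quasilinear first-order system for $(Y,\partial_1Y,\Pi)$. Its coefficients are holomorphic in the unknowns and in $G$, and continuous in $\psi$.

Start at $\psi=1$ with a circle and a constant $\Pi>\max p$. Use the spaces of bounded holomorphic functions on the strips $|\operatorname{Im}x^1|<\sigma$. Near the initial value, Cauchy's estimate shows that the right side is bounded and Lipschitz from width $\sigma$ to width $\sigma'<\sigma$, with constants $O(\epsilon/(\sigma-\sigma'))$. Under these hypotheses the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} gives a unique solution on a fixed strip, $C^1$ in $\psi$, for $|\psi-1|\le c/\epsilon$. For small $\epsilon$ it exists on $[0,1]$ and stays close to the circle. Since $\rho>0$, the resulting map $X$ is an embedding. Reversing the derivation of \eqref{eq:evol} gives \eqref{eq:mhs}.
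\end{proof}

The constants in this proof depend only on the ranges of $p$ and $\iota$. So these equilibria have a common boundary, and are $M$-bounded for a single $M$, for all profiles uniformly near $(p,\iota)$. By compactness and uniqueness, their data also depend continuously on $\iota$ in $L^1$. Thus the properties excluded in Thm.~\ref{thm:ill} and assumed in Cor.~\ref{cor:persist} do occur in axisymmetry.

\section{Discussion}\label{sec:discuss}

The conformal symmetry of \cite{PDP} exists for any nested tori. Thm.~\ref{thm:main} shows that force balance with generic profiles turns it into a Euclidean one. This fits both Grad's argument and the recent counterexamples: non-symmetric equilibria exist, but their profiles cannot be prescribed freely. The proof needs no closeness to axisymmetry and no expansion about an axis.

For plasma physics, Thm.~\ref{thm:ill} bears on computations which prescribe the boundary, $p$ and $\iota$. If the boundary is not a surface of revolution, then for a generic pressure no choice of solution stays $M$-bounded under all uniformly small changes of $\iota$. Cor.~\ref{cor:persist} shows that readjusting the boundary does not restore continuous dependence. Neither result is quantitative, and neither limits how accurately a non-symmetric field may satisfy \eqref{eq:mhs} approximately.

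Three mathematical questions are left open. The first is whether Thm.~\ref{thm:main} holds for generic $\iota$ in a H\"older class or in $C^\infty$. We used the uniform topology to bring a whole interval of resonances onto one flux surface, and a finer topology does not allow this. The second is whether analyticity along the tori can be removed, or deduced from weaker regularity. It enters in the continuation of periodic tori and in Lems.~\ref{lem:dichotomy} to \ref{lem:ax}. The third is the force-free case. A generic pressure was needed only to separate the derivative $C$ from the fields $V_{rs}$ in \eqref{eq:chain}, and for constant $p$ that derivative is not available.

\appendix

\section{Foliations of the torus by closed geodesics}\label{app}

We use the following theorem of Morse and Hedlund \cite{Hedlund,Bangert}. On a Riemannian 2-torus, a shortest closed curve in a non-trivial free homotopy class lifts to a geodesic of $\R^2$ which minimises length between any two of its points.

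\begin{proof}[Proof of Lem.~\ref{lem:periodic}]
Suppose that a state over $D$ has transform $r$. The closed form $B^\flat$ has unit norm in the metric $fg$. So the length of any path from $x$ to $x+h_r$ is at least the period of $B^\flat$ over $h_r$. Equality holds for the field-line, which is such a path by Lem.~\ref{lem:states}. Hence $\ell_r$ is constant and $B=\sqrt f\,e_r$.

Conversely, let $\ell_r$ be constant. Every shortest path from $x$ to $x+h_r$ then projects to a shortest closed curve in its class. By the theorem above, it continues as a minimising geodesic beyond both endpoints. It is therefore the only shortest path, and its endpoints are not conjugate. So $e_r$ is smooth, and its integral curves are closed geodesics in the primitive class $h_r$. They are the fibres of a submersion $\pi:\T^2\to\R/\mathbb{Z}$.

On a surface, the 1-form dual to a unit geodesic field is closed. For the metric $fg$ this form is $B^\flat$, where $B=\sqrt f\,e_r$. The field $|d\pi|\,e_r=\pm(\nabla\pi)^\perp$ is divergence-free. By the coarea formula, its fluxes $\int|d\pi|\,dx^i(e_r)\,dA$ are the components of $h_r$. A constant multiple $\rho$ of $|d\pi|/\sqrt f$ thus completes a state with transform $r$.

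Finally, $\ell_r$ is continuous in $(D,x)$, so the $r$-periodic data form a closed set. By compactness, the shortest paths of data near an $r$-periodic datum are close to its unique shortest paths, uniformly in $x$. Since the endpoints are not conjugate, their initial velocities $v$ are found by applying the implicit function theorem to $\exp_x(v)=x+h_r$. Geodesics depend smoothly on the metric, and analytically on the parameters of an analytic family. Hence $\ell_r$ and $e_r$ are regular.
\end{proof}

\end{document}
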